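\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newcommand{\T}{\mathbb T}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\dist}{dist}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title[Blow-up in the sharp Sobolev range]{Blow-up and asymptotic completeness for the 1D cubic NLS in the sharp Sobolev range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing cubic NLS on $\R$ with data $e^{ix^2/4}f$, where $f$ is periodic. For $f\in H^s$, $s>0$, Banica, Luc\`a, Tzvetkov and Vega showed that the solution concentrates in finite time on a comb of Dirac masses whose phases diverge logarithmically. We extend this to data of any size and every $s>-\frac12$, and show that this range is sharp. For $s<0$ the amplitudes of the Dirac masses may be unbounded, and a common time-dependent phase must be removed. We also prove that, modulo phase, the map from the datum to the limiting amplitudes is a homeomorphism. The proof combines Floquet theory, a Phragm\'en--Lindel\"of argument for the Lax pair, and a normal form for each Fourier mode.
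\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the focusing cubic Schr\"odinger equation on the line, solved backwards from time one:
\begin{equation}\label{NLS}
iu_t+u_{xx}+|u|^2u=0,\qquad u|_{t=1}=u_0.
\end{equation}
Its scaling-critical spaces include $\dot H^{-1/2}$ and $\mathcal FL^\infty$. Well-posedness holds in $H^s(\R)$ for $s>-\frac12$, in the sense that the flow of smooth solutions has a unique continuous extension \cite{HKV}, and locally in $\mathcal FL^p$ for $1<p<\infty$ \cite{G}. These results do not cover the superpositions of fundamental solutions
\begin{equation}\label{ansatz}
u(t,x)=\sum_{j\in\Z}A_j(t)\frac{e^{i(x-j)^2/4t}}{\sqrt t}=\sqrt{4\pi i}\;e^{it\partial_x^2}\sum_{j\in\Z}A_j(t)\delta_j .
\end{equation}
Set $\|A\|_{l^{2,s}}^2=\sum\langle j\rangle^{2s}|A_j|^2$ and $\T=\R/2\pi\Z$. The condition $A(1)\in l^{2,s}$ means that $e^{i\xi^2}\widehat{u_0}\in H^s(\T)$, or equivalently that $u_0=e^{ix^2/4}f$ with $f$ a $4\pi$-periodic distribution of class $H^s$.

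Banica, Luc\`a, Tzvetkov and Vega \cite[Theorems 1.1 and 1.4]{BLTV} proved that for $s>0$ such a datum generates a solution on $(0,1]$ with $A(t)$ bounded in $l^{2,s}$. Moreover, as $t\to0$, each $A_j(t)$ is within $O(t)$ of a constant $\alpha_j$ times a logarithmically divergent phase. Our goal is to find the full range of $s$ in which this picture holds, and to determine which sequences $\alpha$ occur. Informally, the answer is the following.

\begin{theorem}\label{soft}
Let $s>-\frac12$ and $0\ne e^{i\xi^2}\widehat{u_0}\in H^s(\T)$. Up to unimodular factors depending only on time, the solutions \eqref{ansatz} issued from smooth approximations of $u_0$ converge on $(0,1]$ to a unique limit. This limit blows up at $t=0$ by concentrating on Dirac masses with amplitudes $\alpha\in l^{2,s}$. Modulo constant phases, every nonzero $\alpha\in l^{2,s}$ comes from exactly one datum. For $s\le-\frac12$, continuous dependence on the datum fails.
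\end{theorem}

For the precise statement, let $\mathcal H^s$ be the space of classes $[A]=\{e^{i\theta}A:\theta\in\R\}$, $A\in l^{2,s}$, with distance $\inf_\theta\|A-e^{i\theta}\tilde A\|_{l^{2,s}}$. This quotient is natural for the binormal flow, since a curve determines its filament function only up to a constant phase. We call a solution \emph{smooth} if $A(1)$ decays rapidly. We also set
$$(\mathcal P_t\alpha)_j=e^{-i|\alpha_j|^2\log t}\alpha_j .$$
The maps $\mathcal P_t^{\pm1}$ commute with constant phases and are jointly continuous on $(0,1]\times l^{2,s}$.

\begin{theorem}\label{main}
Let $s>-\frac12$, and let $K$ denote a bound for $\|A(1)\|_{l^{2,s}}$.
\begin{enumerate}
\item[(i)] The map $(t,[A(1)])\mapsto[A(t)]$ given by smooth solutions has a unique continuous extension $(0,1]\times\mathcal H^s\to\mathcal H^s$, and $\sup_{0<t\le1}\|A(t)\|_{l^{2,s}}\le C(s,K)$.
\item[(ii)] The limit $[\alpha]=\lim_{t\to0}[\mathcal P_t^{-1}A(t)]$ exists in $\mathcal H^s$. For suitable representatives, $\|A(t)-\mathcal P_t\alpha\|_{l^{2,s}}\to0$ and
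\begin{equation}\label{asym}
\big|A_j(t)-e^{-i|\alpha_j|^2\log t}\alpha_j\big|\le C(j,s,K)\,t,\qquad j\in\Z,\ t\in(0,1].
\end{equation}
\item[(iii)] The map $[A(1)]\mapsto[\alpha]$ is a homeomorphism of $\mathcal H^s$ onto itself.
\item[(iv)] If $\alpha_j\neq0$, $\chi\in C_c^\infty(\R)$ and $\chi(j)\ne0$, then $\|\chi u(t)\|_{H^{-1/2}}\to\infty$ as $t\to0$. In particular every nonzero solution blows up. The representatives can be chosen so that $u(t)$ converges in $\mathcal S'(\R)$ if and only if all the nonzero $|\alpha_j|$ are equal.
\end{enumerate}
\end{theorem}

The next result identifies the phase when $s>-\frac14$, and shows that the restrictions in Theorem \ref{main} are needed. For $s\ge0$, $A(t)$ denotes the usual $L^2$ solution, and $M=\sum|A_j(t)|^2$ its conserved mass.

\begin{theorem}\label{second}
\begin{enumerate}
\item[(a)] If $s\ge0$, then $\|A(t)-e^{2iM\log t}\mathcal P_t\alpha\|_{l^{2,s}}\le C(s,K)\,t$ for some representative $\alpha$.
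\item[(b)] If $s>-\frac14$, the renormalized flow $(t,A(1))\mapsto e^{-2iM\log t}A(t)$ extends continuously to a map $(0,1]\times l^{2,s}\to l^{2,s}$. Its values can be taken as the representatives in \eqref{asym}, and $A(1)\mapsto\alpha$ is then a homeomorphism of $l^{2,s}$.
\item[(c)] If $-\frac12<s<0$, then at each nonzero smooth datum the unrenormalized map $A(1)\mapsto A(t)$ is discontinuous in $l^{2,s}$ for some $t$.
\item[(d)] If $s\le-\frac12$, there are smooth solutions and times $t_n\to1$ with $\|A^n(1)\|_{l^{2,s}}\to0$ and $\inf_n\|A^n(t_n)\|_{l^{2,s}}>0$. For $s=-\frac12$ the latter norms tend to infinity.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (a) adds the endpoint $s=0$ to \cite{BLTV} and gives the rate in $l^{2,s}$ rather than $l^\infty$. The sign of our phase agrees with the explicit solution $A_0(t)=\alpha_0e^{i|\alpha_0|^2\log t}$. For $s<0$, solutions are understood as limits of smooth solutions, and we make no claim about distributional solutions. We treat only the focusing sign, which is used in \S\ref{constr}. We do not claim that $-\frac14$ is optimal in (b).
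\end{remark}

Let us describe the proof. As in \cite{BLTV}, the pseudo-conformal transformation leads to a large-time problem on $\T$. Below $L^2$ we use the Zakharov--Shabat Lax pair \cite{ZS}, which we diagonalize by Floquet theory at frozen time. The Floquet exponent is almost conserved. This gives uniform bounds, by the method of Killip, Vi\c san and Zhang \cite{KVZ} (see also \cite{KT}).

The main step is uniqueness, both from $t=1$ and from the singular time. Along rays moving at the group velocity, the transfer matrices grow subexponentially in the spectral parameter, uniformly up to the blow-up time. Hence the quotient of the fundamental matrices of two limit solutions is an entire function of exponential type zero. It is unitary on the real axis, so it is constant. This use of the Phragm\'en--Lindel\"of principle is classical in inverse spectral theory; see for instance \cite{Be}. Finally, \eqref{asym} comes from an approximate Birkhoff coordinate for each mode, which we construct directly in negative Sobolev spaces. At nonnegative regularity, exact Birkhoff coordinates near zero were obtained in \cite{KLTZ}.

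Solutions with prescribed $\alpha$ were constructed near $t=0$ by Banica and Vega \cite{BV} for $\alpha\in l^{2,s}$, $s>\frac12$, and by Bravin and Vega \cite{BrV} for $\alpha\in l^p$, $1<p<\infty$, under smallness assumptions. The sequel \cite{BLTV2} to \cite{BLTV} also works with $s>0$. Global flows for nondecaying data with five bounded derivatives are built by spectral methods in \cite{KWXZ}; the data \eqref{ansatz} are not of that type. In Theorem \ref{main} there is no smallness condition, and $|\alpha_j|$ may grow almost like $|j|^{1/2}$ along a sparse set.

Section 2 proves Theorem \ref{main} and Section 3 proves Theorem \ref{second}. Together they give Theorem \ref{soft}.

\section{Proof of Theorem \ref{main}}
\subsection{The equations}
We write $\int_\T g$ for the mean of $g$, $g_j$ for its Fourier coefficients, and $|\cdot|$ for the operator norm of a matrix. Note that $|T^{-1}|=|T|$ on $SL_2(\C)$. Throughout, $\sigma\in(0,\frac12)$: we take $\sigma=-s$ if $s<0$ and $\sigma=\frac14$ otherwise.

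Set $\tau=\frac1{4t}\ge\frac14$ and $v(\tau,y)=\sum_j\overline{A_j(t)}e^{-ij^2\tau+ijy}$. Then $u=t^{-1/2}e^{ix^2/4t}\,\overline{v(\tau,x/2t)}$, and \eqref{NLS} becomes
\begin{equation}\label{v}
iv_\tau+v_{yy}+\tau^{-1}|v|^2v=0,\qquad y\in\T .
\end{equation}
Smooth data, at any time, give smooth solutions on $[\frac14,\infty)$ (see \cite{Bo} and \cite[\S2.2]{BLTV}). The function $q=v/\sqrt{2\tau}$ solves
\begin{equation}\label{q}
q_\tau=iq_{yy}+2i|q|^2q-\frac q{2\tau}.
\end{equation}
For a functional $F$ and smooth $q$, let $\dot F$ be the derivative of $F$ at $q$ in the direction $iq_{yy}+2i|q|^2q$. Let $\E F=\frac d{d\zeta}F(\zeta q)|_{\zeta=1}$. Along \eqref{q} we thus have $\frac d{d\tau}F=\dot F-\frac1{2\tau}\E F$.

With $r=-\bar q$, define
$$J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad Q=\begin{pmatrix}0&q\\r&0\end{pmatrix},\quad U=-i\mu J+Q,\quad V=-2i\mu^2J+2\mu Q+iJ(Q_y-Q^2).$$
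For constant $\mu$ we have the zero curvature relation $\dot U-V_y+[U,V]=0$. Also
\begin{equation}\label{alg}
V_\mu=4\mu U_\mu+2Q,\qquad U+U^*=2\Im\mu\,J,\qquad V+V^*=4\Im\mu\,(2\Re\mu\,J+iQ).
\end{equation}
The last term in \eqref{q} is compensated if $\mu_y=-\frac1{4\tau}$ and $\mu_\tau=-\frac\mu\tau$. Hence, for smooth solutions and every $\lambda\in\C$, the system
\begin{equation}\label{Lax}
\Psi_y=U\Psi,\qquad\Psi_\tau=V\Psi,\qquad\mu=\frac{\lambda-y/4}{\tau},
\end{equation}
is compatible on $[\frac14,\infty)\times\R$. Its transfer matrix between two points has determinant one, is entire of order at most two in $\lambda$, and is unitary for real $\lambda$.

\subsection{The Floquet gauge}
In this subsection $\mu$ is constant. For $q\in H^{-\sigma}(\T)$ set
$$d=\dist(2\mu,\Z),\qquad\eps=d^{\sigma-\frac12}\Big(\sum_j|j+2\mu|^{-2\sigma}|q_j|^2\Big)^{1/2}.$$
Since $\langle j\rangle\lesssim|j+2\mu|\langle\mu\rangle/d$, we have
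\begin{equation}\label{eps}
\eps\lesssim d^{-1/2}\langle\mu\rangle^\sigma\|q\|_{H^{-\sigma}}.
\end{equation}
We call a functional of $q$ analytic if it extends holomorphically to independent pairs $(q,r)$.

\begin{lemma}\label{floquet}
Let $d_0>0$. If $d\ge d_0$ and $\eps\le\eps_0(\sigma,d_0)$, there are $p\in\C\setminus\frac12\Z$ and $G\in H^{1-\sigma}(\T;SL_2(\C))$, analytic in $(\mu,q)$, such that
\begin{equation}\label{Gy}
G_y=UG+ipGJ .
\end{equation}
They have the following properties, with constants depending on $\sigma$ and $d_0$.
\begin{enumerate}
\item[(a)] $\|G-I\|_\infty+d\|G_\mu\|_\infty+\|\E G\|_\infty\lesssim\eps$, and the diagonal entries obey this bound with $\eps^2$. Moreover $G_{12}=\sum_j\frac{q_je^{ijy}}{i(j+2\mu)}+O(\eps^3)$.
\item[(b)] $|p-\mu|+d|p_\mu-1|\lesssim\eps^2$, and
$$p-\mu=\sum_j\frac{|q_j|^2}{j+2\mu}+O(\eps^4),\qquad\E p=2(p-\mu)+O(\eps^4).$$
\item[(c)] The first column $g$ of $G$ satisfies $\big|\int_\T|g|^{-2}g^*Qg\big|\lesssim\eps^2$.
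\item[(d)] For real $\mu$, $p$ is real and $G$ is unitary. For all $\mu$, replacing $q$ by $e^{i\theta}q$ preserves $p$ and conjugates $G$ by $e^{i\theta J/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We look for periodic solutions of
\begin{equation}\label{ric}
a_y=2i\mu a+r-qa^2,\qquad b_y=-2i\mu b+q-rb^2 .
\end{equation}
For $n\in\Z$, multiplying $q,b$ by $e^{-iny}$ and $r,a$ by $e^{iny}$ changes $\mu$ into $\mu+\frac n2$ and preserves $d$ and $\eps$. So we may assume $|\Re\mu|\le\frac14$, in which case $|j\pm2\mu|\simeq d+|j|$. Set
$$\|h\|_\rho^2=\sum_j(d+|j|)^{2\rho}|h_j|^2,\qquad\|h\|_X=d^{\sigma-\frac12}\|h\|_{1-\sigma},\qquad\|h\|_Y=d^{\sigma-\frac12}\|h\|_{-\sigma}.$$
Cauchy--Schwarz gives $\sum|h_j|\lesssim\|h\|_X$, so $X$ is an algebra, uniformly in $d$. Distributing the weight and using $H^{1/2-\sigma}\subset L^{1/\sigma}$ and $H^\sigma\subset L^{2/(1-2\sigma)}$, we get
$$\|hk\|_\sigma\lesssim\Big(\sum|h_j|+\|h\|_{1/2}\Big)\|k\|_\sigma\lesssim\|h\|_X\|k\|_\sigma.$$
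By duality, $\|hk\|_Y\lesssim\|h\|_X\|k\|_Y$. As $\sigma<\frac12$, indicators of arcs $\mathcal I$ are uniformly bounded multipliers of $H^\sigma$. Therefore
\begin{equation}\label{arc}
\Big|\int_{\mathcal I}hk\,dy\Big|\lesssim\|h\|_\sigma\|k\|_{-\sigma}\le\|h\|_X\|k\|_Y .
\end{equation}

The operators $(\partial_y\pm2i\mu)^{-1}:Y\to X$ are uniformly bounded, and $\|q\|_Y\simeq\eps$. The contraction principle gives unique small solutions of \eqref{ric}, holomorphic in $(\mu,q,r)$, with $\|a\|_X+\|b\|_X\lesssim\eps$. They differ from their linear parts by $O(\eps^3)$ in $X$. From \eqref{ric}, $(\log(1-ab))_y=-qa-rb$, so $\int_\T qa=-\int_\T rb$. Define
$$p=\mu+i\int_\T qa,\qquad G=\frac1{\sqrt{1-ab}}\begin{pmatrix}1&b\\a&1\end{pmatrix}e^{\phi J},\qquad\phi_y=\frac{qa-rb}2-\int_\T qa,\quad\int_\T\phi=0 .$$
Then \eqref{Gy} holds, and $|p-\mu|+\|\phi\|_\infty\lesssim\eps^2$ by \eqref{arc}. This gives the undifferentiated estimates in (a) and (b). The others follow from Cauchy's estimates, in $\mu$ on discs of radius $d/4$ and in $\zeta$ for the pairs $(\zeta q,\zeta r)$, $|\zeta|\le2$.

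The integrand in (c) is $2i\Im(qa)/(1+|a|^2)$, so \eqref{arc} applies. Part (d) follows from uniqueness in \eqref{ric}; in particular, for real $\mu$ we have $b=-\bar a$ and $\phi$ is imaginary.
\end{proof}

Set $N=G^{-1}G_\mu$ and $\gamma=\int_\T N_{11}$. By (a), $\gamma=O(\eps^2/d)$.

\begin{lemma}\label{time}
For smooth $q$ as in Lemma \ref{floquet}, we have $\dot p=0$, and there is a number $\omega=\omega(\mu,q)$, imaginary for real $\mu$, such that
\begin{align}
\dot G&=VG-\omega GJ,\label{Gt}\\
\omega_\mu J&=G^{-1}V_\mu G-\dot N+\omega[J,N],\label{Nt}\\
(\omega+2ip^2)_\mu+\dot\gamma&=4i(p-\mu)p_\mu-2i\E p=O(\eps^4).\label{omu}
\end{align}
\end{lemma}

\begin{proof}
By zero curvature and \eqref{Gy}, the periodic traceless matrix $W=G^{-1}VG-G^{-1}\dot G$ satisfies $W_y=-i\dot pJ-ip[J,W]$. So $\dot p=0$ and the diagonal of $W$ is constant. Its off-diagonal entries vanish because $2p\notin\Z$. Thus $W=\omega J$, and differentiating in $\mu$ gives \eqref{Nt}. For real $\mu$, $W$ is anti-Hermitian.

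For any variation $\delta$, \eqref{Gy} gives $-i\delta p=(G^{-1}\delta U\,G)_{11}-\partial_y(G^{-1}\delta G)_{11}$. Taking $\delta=\partial_\mu$ and $\delta=\E$, and using \eqref{alg}, we obtain
$$\int_\T(G^{-1}V_\mu G)_{11}=-4i\mu p_\mu-2i\E p.$$
Now \eqref{omu} follows from the mean of the $(1,1)$ entry of \eqref{Nt} and Lemma \ref{floquet}(b).
\end{proof}

The number $\omega$ is not controlled by $\|q\|_{H^{-\sigma}}$. By \eqref{omu}, its uncontrolled part is independent of $\mu$, up to a time derivative. This is why a single phase suffices.

\subsection{Bounds uniform in time}
\begin{lemma}\label{bounds}
Let $s>-\frac12$ and let $\mathcal K\subset H^s(\T)$ be bounded (respectively precompact). The values, at all times $\tau\ge\frac14$, of the smooth solutions of \eqref{v} that meet $\mathcal K$ at some time form a bounded (respectively precompact) set.
\end{lemma}

\begin{proof}
\emph{Case $s=-\sigma<0$.} For $\kappa\ge1$ set $\|v\|_{(\kappa)}^2=\sum(j^2+\kappa^2)^{-\sigma}|v_j|^2$. At $\mu=ik/2$, $k\ge\kappa$, we have $\eps^2\le k^{2\sigma-1}\|v\|_{(\kappa)}^2/\tau$. As long as $\kappa^{2\sigma-1}\|v\|^2_{(\kappa)}$ is small, the previous lemmas show that $F_k=-2\tau\Im(p-\mu)$ satisfies
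$$F_k=\sum_j\frac{k|v_j|^2}{j^2+k^2}+O(\tau\eps^4),\qquad\frac{dF_k}{d\tau}=\Im\big(\E p-2(p-\mu)\big)=O(\eps^4).$$
We integrate in time, and then against $k^{-2\sigma}dk$ on $[\kappa,\infty)$. Since $\int_\kappa^\infty\frac{k^{1-2\sigma}}{j^2+k^2}dk\simeq(j^2+\kappa^2)^{-\sigma}$ and $\tau^{-2}$ is integrable, we find
$$\sup\|v\|_{(\kappa)}^2\le C\|v(\tau_0)\|_{(\kappa)}^2+C\kappa^{2\sigma-1}\sup\|v\|_{(\kappa)}^4$$
on any interval containing $\tau_0$ where the smallness holds. A continuity argument gives
\begin{equation}\label{kappa}
\sup_{\tau\ge1/4}\|v(\tau)\|_{(\kappa)}\lesssim\|v(\tau_0)\|_{(\kappa)}\quad\text{whenever}\quad\kappa^{1-2\sigma}\gg1+\|v(\tau_0)\|_{H^{-\sigma}}^2 .
\end{equation}
Both claims follow, because a bounded set is precompact exactly when $\|\cdot\|_{(\kappa)}\to0$ uniformly on it as $\kappa\to\infty$.

\emph{Case $s\ge0$.} Let $\mathsf w\ge1$ be an even weight, nondecreasing in $|j|$, with $\mathsf w(3j)\lesssim\mathsf w(j)$, and set $\|v\|_{\mathsf w}=\|\mathsf w(j)v_j\|_{l^2}$. Bourgain's inequality $\|v\|_{L^4}\lesssim\|v\|_{X^{0,3/8}}$ \cite{Bo} gives
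$$\|v^1\overline{v^2}v^3\|_{X^{0,-3/8}}\lesssim\prod_i\|v^i\|_{X^{0,3/8}}.$$
The weighted version holds with $\mathsf w$ placed on the factor of highest frequency. Fix $\frac12<b<\frac58$. The local theory and conservation of mass bound the weighted $X^{0,b}$ norm of $v$ on $[\tau_0,\tau_0+2\pi]$ by $C(M)\|v(\tau_1)\|_{\mathsf w}$, for any $\tau_1$ in this interval. By Duhamel's formula,
\begin{equation}\label{lin}
v(\tau)=e^{i(\tau-\tau_0)\partial_y^2}v(\tau_0)+O\big(\tau_0^{-1}\|v(\tau_0)\|_{\mathsf w}\big)
\end{equation}
in the same norm. Insert \eqref{lin} and $\tau^{-1}=\tau_0^{-1}+O(\tau_0^{-2})$ in Duhamel's formula once more. Over a full period the nonresonant terms integrate to zero, and the resonant ones give $\frac{2\pi i}{\tau_0}(2M-|v_j|^2)v_j$. Hence
\begin{equation}\label{step}
v_j(\tau_0+2\pi)=e^{i(2M-|v_j(\tau_0)|^2)\log(1+2\pi/\tau_0)}v_j(\tau_0)+e_j,\qquad\|e\|_{\mathsf w}\le C(M)\tau_0^{-2}\|v(\tau_0)\|_{\mathsf w}.
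\end{equation}
So the norm changes by a factor $1+O(\tau_0^{-2})$ in each period, and its values at any two times are comparable. For boundedness take $\mathsf w=\langle j\rangle^s$. A precompact set is bounded for some admissible weight with $\mathsf w(j)/\langle j\rangle^s\to\infty$, which gives the other claim.
\end{proof}

\subsection{Construction of the solution on $[\frac14,\infty)$}\label{constr}
For $\lambda\in\C$ and $m\in\R$, consider the ray
$$\Gamma_m=\{(\tau,y):\tau\ge\tfrac14,\ y=4\Re\lambda-4m\tau\},$$
on which $\mu=m+i\Im\lambda/\tau$. In this subsection $\kappa=|\Im\lambda|$.

\begin{lemma}\label{ray}
Let $v$ be a smooth solution with $\sup_\tau\|v\|_{H^{-\sigma}}\le K$, and let $0<\eta\le\frac14$. Suppose $\kappa\ge\kappa_0(K,\eta)$, $|m|\le20\kappa$ and $\dist(2m,\Z)\ge\eta$. Then the transfer matrix $T$ of \eqref{Lax} between any two points of $\Gamma_m$ satisfies
$$\log|T|\le C(K,\eta)\,\kappa^{2\sigma}\log\kappa .$$
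\end{lemma}

\begin{proof}
On $\Gamma_m$ we have $d\gtrsim_\eta1+\kappa/\tau$ and $|\frac{d\mu}{d\tau}|\lesssim d/\tau$. By \eqref{eps}, $\eps^2\lesssim\kappa^{2\sigma}/(\tau+\kappa)$. So for large $\kappa$, $G$ is defined along the whole ray. Set $\Omega=\omega+4imp$. By \eqref{Gy} and \eqref{Gt},
\begin{equation}\label{Gray}
\dot G-4mG_y=(V-4mU)G-\Omega GJ .
\end{equation}
The derivative of $G$ along the ray differs from the left side by $\frac{d\mu}{d\tau}G_\mu-\frac1{2\tau}\E G=O(\eps/\tau)$. Therefore
$$\frac d{d\tau}(G^{-1}\Psi)=\big(\Omega J+O(\eps/\tau)\big)G^{-1}\Psi .$$

By \eqref{alg}, the Hermitian part of $V-4mU$ is $2i\Im\mu\,Q$. Let $g$ be the first column of $G$ and $\ell=\int_\T\log|g|=O(\eps)$. Multiply the first column of \eqref{Gray} by $g^*/|g|^2$, take the real part, and average in $y$ at frozen $\mu$. Lemma \ref{floquet}(c) gives $\Re\Omega+\dot\ell=O(\kappa\eps^2/\tau)$. Also $\frac{d\ell}{d\tau}=\dot\ell+O(\eps/\tau)$.

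Thus $e^{\ell J}G^{-1}\Psi$ solves a linear equation whose coefficient has Hermitian part $O((\kappa\eps^2+\eps)/\tau)$. We conclude by Gronwall's lemma, since
$$\int_{1/4}^\infty\Big(\frac{\kappa^{1+2\sigma}}{\tau+\kappa}+\frac{\kappa^\sigma}{\sqrt{\tau+\kappa}}\Big)\frac{d\tau}\tau\lesssim\kappa^{2\sigma}\log\kappa.\qedhere$$
\end{proof}

Next, fix $\tau$ and $v\in H^{-\sigma}$. Let $S(y,\lambda)$ solve the first equation of \eqref{Lax} with $S(0,\lambda)=I$. To define it for rough $v$, take $\mu_0$ large and imaginary and set $G_0=G(\cdot\,;\mu_0,q)$. Then $\Phi=G_0^{-1}S$ solves
$$\Phi_y=-i\big(p(\mu_0)J+(\mu-\mu_0)G_0^{-1}JG_0\big)\Phi,$$
which has continuous coefficients. So $S$ is in $H^{1-\sigma}_{loc}$, entire in $\lambda$, and jointly continuous in $(v,\tau,y,\lambda)$. By \eqref{alg} and density,
\begin{equation}\label{space}
|S(y,\lambda)S(y',\lambda)^{-1}|\le e^{\kappa|y-y'|/\tau}.
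\end{equation}
For real $\lambda$, $S$ is unitary. The equation for $\Phi$ then bounds the $H^{1-\sigma}$ norm of $S$ on any interval of length $2\pi$ in terms of $\|q\|_{H^{-\sigma}}$ and of $\sup|\mu|$ on that interval.

Let $v^n,\tilde v^n$ be two sequences of smooth solutions, bounded in $L^\infty_\tau H^{-\sigma}$, and let $S_n,\tilde S_n$ be their matrices at time $\tau_n$. We say that the sequences are \emph{matched at $\tau_n$} if
$$\sup_{|y|\le L\tau_n}|S_n(y,\lambda)-\tilde S_n(y,\lambda)|\to0\qquad\text{for all }L>0,\ \lambda\in\R .$$
By continuity, this holds for $\tau_n=\frac14$ when the data have a common limit in $H^{-\sigma}$. At the blow-up time we use the following criterion.

\begin{lemma}\label{match}
Suppose that $\tau_n\to\infty$, that $h^n=v^n(\tau_n)-\tilde v^n(\tau_n)\to0$ in $H^{-\sigma}$, and that $\sqrt{\tau_n}\,h^n_j\to0$ for each $j$. Then the sequences are matched at $\tau_n$.
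\end{lemma}

\begin{proof}
We omit the index $n$. For $|y|\le L\tau$ we have $|\mu|\le L'$, with $L'$ independent of $n$, and
$$\tilde S^{-1}S-I=\int_0^y\tilde S^{-1}(Q-\tilde Q)S.$$
The frequencies $|j|\le j_0=4(L'+1)$ of $Q-\tilde Q$ contribute $O(\sqrt\tau\sum_{|j|\le j_0}|h_j|)=o(1)$.

Let $D$ be the rest of $Q-\tilde Q$. Solve $Z_y+i\mu[J,Z]=D$ at frozen $\mu$ by Fourier series. The solution is holomorphic for $|\mu|\le L'+1$, of size $O(\tau^{-1/2}\|h\|_{H^{-\sigma}})$ in $H^{1-\sigma}(\T)$. By Cauchy's formula, $Z$ and $Z_\mu$ satisfy the same bound on each period after substituting $\mu=\mu(y)$. Now
$$\frac d{dy}(\tilde S^{-1}ZS)=\tilde S^{-1}\Big(D-\frac{Z_\mu}{4\tau}+ZQ-\tilde QZ\Big)S .$$
By \eqref{arc} with $d=1$, the last three terms have integral $O(\tau^{-1}\|h\|_{H^{-\sigma}})$ over any interval of length at most $2\pi$. There are $O(\tau)$ such intervals, so $D$ contributes $O(\|h\|_{H^{-\sigma}})=o(1)$.
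\end{proof}

\begin{prop}\label{rigid}
Suppose that $v^n,\tilde v^n$ are matched at some times $\tau_n$. Let $\tau_n',\tilde\tau_n'\to\tau'<\infty$, and suppose that $v^n(\tau_n')\to v^*$ and $\tilde v^n(\tilde\tau_n')\to\tilde v^*$ in $H^{-\sigma}$. Then $\tilde v^*=e^{i\theta}v^*$ for some $\theta\in\R$.
\end{prop}

\begin{proof}
Let $\Psi_n,\tilde\Psi_n$ be the solutions of \eqref{Lax} equal to $I$ at $(\tau_n,0)$, and let $\Sigma=\{\lambda:|\Re\lambda|\le4\kappa\}$. Fix $y\in\R$, $\eta\in(0,\frac14]$, and $\lambda\in\Sigma$ with $\kappa\ge\max(\kappa_0,|y|,1)$. Suppose that $m$ satisfies
\begin{equation}\label{m}
\dist(2m,\Z)\ge\eta,\qquad|m-\Re\mu(\tau_n',y)|\le\eta .
\end{equation}
Such an $m$ exists, even with $\eta/2$ in the second inequality, and $|m|\le20\kappa$. We join $(\tau_n,0)$ to $(\tau_n',y)$ in three steps: at fixed time to the point $(\tau_n,y_n)$ of $\Gamma_m$, then along $\Gamma_m$, and then at fixed time again. The last step has length at most $4\eta\tau_n'$. By Lemma \ref{ray} and \eqref{space},
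\begin{equation}\label{fact}
\Psi_n(\tau_n',y,\lambda)=T_nS_n(y_n,\lambda),\qquad\log|T_n|\le4\eta\kappa+C_\eta\kappa^{2\sigma}\log\kappa,\qquad|y_n|\le C\kappa\tau_n .
\end{equation}

\emph{Step 1: compactness.} Taking $\eta=\frac14$, we get $|\Psi_n(\tau_n',0,\lambda)|\le e^{C|\lambda|^2}$ outside the region
$$\mathcal D=\{\kappa<\kappa_1+|\Re\lambda|/4\},$$
with $C$ and $\kappa_1$ independent of $n$. In $\overline{\mathcal D}$ we have $\Re\lambda^2\ge\frac12|\lambda|^2-C'$ and $\Re\lambda^4\ge c|\lambda|^4-C'$. Each $\Psi_n$ has order at most two, so $e^{-2C\lambda^2-\delta\lambda^4}\Psi_n$ tends to zero at infinity in $\mathcal D$ when $\delta>0$. Applying the maximum principle and letting $\delta\to0$, we obtain $|\Psi_n(\tau_n',0,\lambda)|\lesssim e^{2C|\lambda|^2}$ on $\C$, uniformly in $n$.

By Montel's theorem and the continuity of $S$, a subsequence of $\Psi_n(\tau_n',y,\lambda)$ converges for all $y$ and $\lambda$. The limit $\Psi(y,\lambda)$ is entire of order at most two, and solves the first equation of \eqref{Lax} for $(v^*,\tau')$. We define $\tilde\Psi$ in the same way and set $R=\tilde\Psi\Psi^{-1}$. It is entire of order at most two and unitary for real $\lambda$.

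\emph{Step 2: $R$ is independent of $\lambda$.} Fix $y,\eta,\lambda$ as above. We can choose a single $m$ that satisfies \eqref{m} for all large $n$ and for both sequences. Then
$$\tilde\Psi_n(\tilde\tau_n',y)\Psi_n(\tau_n',y)^{-1}=\tilde T_n\,\tilde S_n(y_n)S_n(y_n)^{-1}\,T_n^{-1}.$$
The entire functions $S_n(y_n,\cdot)-\tilde S_n(y_n,\cdot)$ are locally uniformly bounded by \eqref{space}, and tend to zero on $\R$. By Vitali's theorem they tend to zero everywhere. So the middle factor tends to $I$, and
$$\log|R(y,\lambda)|\le8\eta\kappa+2C_\eta\kappa^{2\sigma}\log\kappa .$$
Since $2\sigma<1$ and $\eta$ is arbitrary, $\log|R(y,\lambda)|=o(\kappa)$ at infinity in $\Sigma$.

For $\delta>0$, the function $e^{i\delta\lambda}R$ is therefore bounded on the upper half of $\Sigma$ and on $\R$. The two sectors in between have opening less than $\frac\pi2$. By the Phragm\'en--Lindel\"of principle the function is bounded in the upper half-plane, and hence bounded by its supremum on $\R$, which is one. Let $\delta\to0$ and argue likewise in the lower half-plane. Then $|R|\le1$ on $\C$, so $R=R(y)$.

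\emph{Step 3.} Since $R\in H^{1-\sigma}_{loc}$, the identity $R_y=-i\mu[J,R]+\tilde QR-RQ$ holds in distributions, for every $\lambda$. So $[J,R]=0$, that is, $R$ is diagonal. The diagonal part of the identity gives $R_y=0$, whence $R=e^{i\theta J/2}$. The off-diagonal part gives $\tilde v^*=e^{i\theta}v^*$.
\end{proof}

We can now prove (i). Let $A^n(1)$ be smooth data converging in $l^{2,s}$, and let $t_n\to t\in(0,1]$. By Lemma \ref{bounds}, $A^n(t_n)$ is precompact in $l^{2,s}$. By Proposition \ref{rigid} with $\tau_n=\frac14$, all its limit points lie in one class, which depends only on $t$ and on the limiting datum. The flow commutes with constant phases and smooth data are dense, so this defines the unique continuous extension. The conclusions of Lemma \ref{bounds} pass to the limit.

\subsection{The asymptotic behavior of the Fourier modes}
In this subsection $\|q\|=\|q\|_{H^{-\sigma}}$, and constants may depend on $k$. For smooth $q$ with $\|q\|$ small, set
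$$\vartheta(q)=-2i(\omega+2ip^2)\big|_{\mu=1/4}\in\R .$$

\begin{lemma}\label{birk}
For each $k\in\Z$ there is an analytic functional $z_k(q)=q_k+O(\|q\|^3)$ near $0\in H^{-\sigma}$ such that, for smooth $q$,
$$\dot z_k=i\big(\vartheta-k^2-2|q_k|^2+O(\|q\|^4)\big)z_k .$$
\end{lemma}

\begin{proof}
Let $\nu=\mu+\frac k2$, let $\mathcal C_k$ be the circle $|\nu|=\frac14$, and write $\Res=\frac1{2\pi i}\oint_{\mathcal C_k}d\mu$. We evaluate $G$ at $y=0$. It is holomorphic and equal to $I+O(\|q\|)$ in a fixed annulus around $\mathcal C_k$, hence close to $I$ in the Wiener algebra of $\mathcal C_k$.

Let $\Pi_-$ be the projection on negative powers of $\nu$. Solving $\Pi_-(GH^{-1})=0$ by a Neumann series gives the factorization
$$G=G_+H,\qquad H=I+\Pi_-G+O(\|q\|^2)=I+H_1\nu^{-1}+\cdots,$$
with $G_+^{\pm1}$ holomorphic inside $\mathcal C_k$ and $H^{\pm1}$ holomorphic outside. The factors are analytic in $q$. Their off-diagonal entries are odd in $q$, by Lemma \ref{floquet}(d). So Lemma \ref{floquet}(a) gives
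$$\zeta:=2i(H_1)_{12}=q_k+O(\|q\|^3).$$
By \eqref{Gt}, $G_+^{-1}\dot G_++\dot HH^{-1}=G_+^{-1}VG_+-\omega HJH^{-1}$. Since $V$ is a polynomial in $\mu$,
\begin{equation}\label{H1}
\dot H_1=-\Res(\omega HJH^{-1}).
\end{equation}

We now compute $HJH^{-1}$. Set $w=p+\frac k2=\nu+O(\|q\|^2)$ on $\mathcal C_k$. The monodromy matrix of $\partial_y-U$ is entire in $\mu$, and by \eqref{Gy} it equals
$$(-1)^k\big(\cos2\pi w-i\sin(2\pi w)\,GJG^{-1}\big).$$
Thus $\cos2\pi w$ and $\sin(2\pi w)GJG^{-1}$ extend holomorphically inside $\mathcal C_k$. By the maximum principle, the first stays within $O(\|q\|^2)$ of $\cos2\pi\nu$, whose real part is nonnegative there. The function $\arccos z/\sqrt{1-z^2}$ is holomorphic off $(-\infty,-1]$, so $w/\sin2\pi w$ also extends inside. Hence so do $wGJG^{-1}$ and $wHJH^{-1}$.

Split $\log(w/\nu)=h_++h_-$ with $h_-=\Pi_-\log(w/\nu)$. Then $h_\pm=O(\|q\|^2)$. Set $\rho=\nu e^{h_-}=we^{-h_+}$. The function $\rho HJH^{-1}$ is holomorphic on both sides of $\mathcal C_k$ and equals $\nu J+O(1)$ at infinity. By Liouville's theorem its $(1,2)$ entry is the constant $[H_1,J]_{12}=-2(H_1)_{12}$. So \eqref{H1} becomes
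$$\dot\zeta=2\zeta\Res(\omega/\rho).$$

We have $\Res(1/\rho)=1$ and $\Res(w/\rho)=\Res e^{h_+}=0$. By Lemma \ref{floquet}(b),
$$\Res(w^2/\rho)=\Res\big((w-\nu)e^{h_+}\big)=\tfrac12|q_k|^2+O(\|q\|^4).$$
Therefore $\Res(p^2/\rho)=\frac{k^2}4+\frac12|q_k|^2+O(\|q\|^4)$.

Fix a path that starts at $\frac14$, reaches $\mathcal C_k$ along the chain of tangent circles $\mathcal C_j$, and then goes once around $\mathcal C_k$. On this path $d=\frac12$. Let $\beta=\int_{1/4}^\mu\gamma=O(\|q\|^2)$ along it; $\beta$ need not be single-valued. Integrating \eqref{omu} gives
$$\omega=-2ip^2+\tfrac i2\vartheta-\dot\beta+O(\|q\|^4).$$
Since $\dot p=0$, we have $\dot\rho=0$. Hence $z_k=\zeta\exp(2\Res(\beta/\rho))$ has the required properties.
\end{proof}

We can now prove (ii). Let $v$ first be smooth. By Lemma \ref{bounds}, $\|q(\tau)\|\le C(K)\tau^{-1/2}$. So $\vartheta$ is defined for $\tau\ge\tau_0(K)$; let $\theta(\tau)$ be a primitive of it, extended by a constant to earlier times. For $\tau\ge\tau_1(k,K)$, set $Z_k=\sqrt{2\tau}\,z_k(q)=v_k+O(\tau^{-1})$. As $\E z_k-z_k=O(\|q\|^3)$, Lemma \ref{birk} gives
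$$\frac{dZ_k}{d\tau}=i\Big(\vartheta-k^2-\frac{|Z_k|^2}\tau\Big)Z_k+O(\tau^{-2}).$$
Thus $|Z_k|^2=c_k+O(\tau^{-1})$ for some $c_k\geq0$, and $e^{-i\theta+ik^2\tau+ic_k\log\tau}Z_k$ has derivative $O(\tau^{-2})$. Going back to the variable $t$, we obtain a sequence $\alpha$ with
\begin{equation}\label{smooth}
\big|e^{i\theta(\tau)}A_k(t)-(\mathcal P_t\alpha)_k\big|\le C(k,K)\,t .
\end{equation}
For $\tau\le\tau_1$ this holds by boundedness. Note that $\theta$ does not depend on $k$.

Set $\mathcal W(t)=[\mathcal P_t^{-1}A(t)]$. By \eqref{smooth}, the $k$-th entry of $e^{i\theta}\mathcal P_t^{-1}A(t)$ is $\alpha_k+O(t\langle\log t\rangle)$. If the data range over a precompact set, the $l^{2,s}$ tails of $A(t)$, and hence of $\alpha$, are uniformly small by Lemma \ref{bounds}. So $\mathcal W(t)\to[\alpha]$ uniformly on precompact sets of smooth data. Every compact set lies in the closure of such a set, namely the set of truncations of its elements. Together with (i), this shows that
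\begin{equation}\label{W}
(t,[A(1)])\mapsto\mathcal W(t)\ \text{ extends continuously to }\ [0,1]\times\mathcal H^s .
\end{equation}
For a general datum set $[\alpha]=\mathcal W(0)$. Take smooth approximations, rotated so that $\alpha^n\to\alpha$. For each $t$, a subsequence of $e^{i\theta_n}A^n(t)$ converges to a representative of $[A(t)]$, which satisfies \eqref{asym} for all $j$. Convergence in norm follows from the uniform smallness of the tails.

\subsection{The wave operator and the blow-up}
We prove (iii). Continuity is contained in \eqref{W}.

For injectivity, suppose that two solutions $v,\tilde v$ have the same $[\alpha]$, and let $\tau_n=n$. By (ii), suitable representatives satisfy $v(n)-\tilde v(n)\to0$ in $H^{-\sigma}$ and $|v_j(n)-\tilde v_j(n)|\le C_j/n$. By (i), there are smooth solutions $v^n,\tilde v^n$ that are within $1/n$ of these representatives at time $n$, and whose classes at time $\frac14$ converge to those of $v,\tilde v$. By Lemma \ref{match} they are matched at $\tau_n$. After extracting a subsequence, Proposition \ref{rigid} with $\tau'=\frac14$ gives $[v(\frac14)]=[\tilde v(\frac14)]$.

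For surjectivity, let $\alpha\in l^{2,s}$, and let $\alpha^{(n)}$ be its truncation to $|j|\le n$. Consider the smooth solution with $A^n(\frac1n)=\mathcal P_{1/n}\alpha^{(n)}$. These values lie in the compact set of sequences dominated in modulus by $\alpha$. By Lemma \ref{bounds}, a subsequence of $A^n(1)$ converges. By \eqref{W}, its limit is mapped to $\lim[\alpha^{(n)}]=[\alpha]$.

When $\alpha$ ranges over a compact set, the dominated sequences still form a precompact set. The same construction and Lemma \ref{bounds} show that the preimages do too. A continuous bijection of metric spaces with this property is a homeomorphism.

We turn to (iv). Every sequence $t_n\to0$ has a subsequence along which $A(t_n)$ converges in $l^{2,s}$ to some $\alpha'$ with $|\alpha'_j|=|\alpha_j|$. By \eqref{ansatz}, $u(t_n)\to\sqrt{4\pi i}\sum\alpha_j'\delta_j$ in $\mathcal S'$. A nonzero finite sum of Dirac masses is not in $H^{-1/2}$, so no sequence $\chi u(t_n)$ is bounded in that space. By (iii), $\alpha\neq0$ for every nonzero solution. Finally, \eqref{asym} gives
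$$A_j(t)\overline{A_k(t)}=e^{-i(|\alpha_j|^2-|\alpha_k|^2)\log t}\alpha_j\overline{\alpha_k}+O(t),$$
and the left side does not depend on the representative. If $u(t)$ converges, so do these products, and the nonzero moduli are all equal. Conversely, in that case $\mathcal P_t\alpha$ is a unimodular multiple of $\alpha$, and (ii) gives convergence modulo phase. \qed

\section{Proof of Theorem \ref{second}}
\subsection{Finite mass}
Let $s\ge0$ and $\tau_n=\frac14+2\pi n$. The estimates \eqref{lin} and \eqref{step} hold for all $H^s$ solutions. By \eqref{step}, the sequence $(|v_j(\tau_n)|)_j$ has increments $O(n^{-2})$ in $l^{2,s}$. It therefore converges to some $(a_j)$ with error $O(n^{-1})$ in $l^{2,s}\subset l^\infty$. Using \eqref{step} again, $e^{-i(2M-a_j^2)\log\tau_n}v_j(\tau_n)$ has increments $O(n^{-2})$ in $l^{2,s}$. Intermediate times are covered by \eqref{lin}. This proves (a).

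\subsection{The renormalized flow}
Let $s=-\sigma$ with $0<\sigma<\frac14$. On the line $\Re\mu=\frac14$ we have $\eps^2\lesssim\langle\mu\rangle^{2\sigma-1}\|q\|^2_{H^{-\sigma}}$. So $\eps^4$ and $\eps^2/d$ are integrable at infinity, and $\mu\eps^4\to0$.

Let $q$ be smooth and let $\Im\mu\to+\infty$ on this line. By Lemma \ref{floquet}(b), $2\mu(p-\mu)\to\int_\T|q|^2$. Also $a\to0$ and, by Cauchy's estimate, $\dot G\to0$ uniformly. The $(1,1)$ entry of \eqref{Gt} then gives
$$\omega=\int_\T\Big(-2i\mu^2+i|q|^2+2\mu qa+iq_ya-\frac{\dot G_{11}}{G_{11}}\Big)=-2i\mu^2+o(1).$$
Hence $\omega+2ip^2\to2i\int_\T|q|^2=iM/\tau$. Integrating \eqref{omu} from infinity, we obtain
\begin{equation}\label{wick}
\omega+2ip^2=\frac{iM}\tau+F-\dot B,\qquad F=O(\|q\|_{H^{-\sigma}}^4),\quad B=O(\|q\|_{H^{-\sigma}}^2),
\end{equation}
where $F$ and $B$ are analytic and phase invariant. This holds on any ball of $H^{-\sigma}$ if $\Im\mu$ is large enough, and at $\mu=\frac14$ on a small ball.

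Taking $\mu=\frac14$ and integrating in time gives $\theta(\tau)=2M\log4\tau+c+O_K(\tau^{-1})$, where $c$ is a real constant depending on the solution. After rotating $\alpha$, \eqref{smooth} therefore holds with $e^{-2iM\log t}$ in place of $e^{i\theta}$.

To prove continuity, let smooth data converge in $H^{-\sigma}$. If the limit is zero, \eqref{kappa} concludes. Otherwise, by Theorem \ref{main}(i) and \eqref{kappa}, the classes $[v^n(\tau)]$ converge locally uniformly to nonzero classes. Fix $\mu$ high on the line, and set $\Lambda_k(q)=e^{2B}\int_\T e^{-iky}N_{12}$. Then $\Lambda_k(e^{i\theta}q)=e^{i\theta}\Lambda_k(q)$.

If $q\neq0$, some $\Lambda_k(q)$ is nonzero. Indeed $N_{12}=G_{22}^2b_\mu$, and if $b_\mu=0$ then differentiating \eqref{ric} gives $b=0$, so $q=0$. Next, the $(1,2)$ entry of \eqref{Nt} reads $\dot N_{12}=2\omega N_{12}+(G^{-1}V_\mu G)_{12}$. The last term depends continuously on $q$ in $H^{-\sigma}$. By \eqref{wick}, wherever $\Lambda_k\neq0$, the logarithmic derivative of $e^{-2iM\log4\tau}\Lambda_k(q(\tau))$ is a continuous function of $\tau$ and $[v(\tau)]$.

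Cover a compact time interval by finitely many intervals, on each of which some $|\Lambda_k|$ is bounded below along the limit. Starting from $\tau=\frac14$, we see successively on these intervals that $\Lambda_k(e^{-2iM_n\log4\tau}q^n)$ converges uniformly. A class together with a nonzero value of $\Lambda_k$ determines its representative continuously. So $e^{-2iM_n\log4\tau}v^n$ converges locally uniformly in time, which gives the continuous extension. For $s\ge0$, continuity comes from the local theory, and \eqref{asym} from (a).

In both cases, the argument for \eqref{W} shows that $A(1)\mapsto\alpha$ is continuous on $l^{2,s}$. This map commutes with constant phases and induces a homeomorphism of $\mathcal H^s$. It is therefore bijective and proper, which proves (b).

\subsection{Sharpness}
For (c), let $A(1)\ne0$ be smooth, and obtain $A^n(1)$ by adding $1$ to its $n$-th entry. Then $A^n(1)\to A(1)$ in $l^{2,s}$ and $M_n\to M+1$. This is the mechanism known for the periodic cubic NLS (see \cite{CCT,Mo,GO}). Part (a) with $s=0$ applies uniformly in $n$. By Theorem \ref{main}(iii), $\alpha^n\to e^{i\varphi}\alpha$ along a subsequence. If $A^n(t)\to A(t)$ for every $t$, then
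$$|e^{2i\log t+i\varphi}-1|\,|\alpha_j|\le Ct\qquad\text{for all }j,t.$$
This is impossible, since $\alpha\neq0$.

For (d) we use the usual transfer from high to low frequencies (see \cite{Ki,OW,HKV}). Let
$$v^n(\tfrac14)=\delta\sum_{n\le j\le4n}e^{ijy},\qquad T=\frac1{100n^2},$$
so that $\|v^n(\frac14)\|_{H^s}\lesssim\delta n^{s+1/2}$. In the norm $n^{-1}\sum|v_j|+\sup|v_j|$, the datum is $O(\delta)$ and the trilinear Duhamel operator on $[\frac14,\frac14+T]$ is $O(Tn^2)=O(1)$. For small $\delta$, the solution is therefore the sum of its linear and cubic Picard terms, up to $O(\delta^5)$ in this norm.

For $|k|\le n/2$ the linear term vanishes. The cubic term is a sum over $\gtrsim n^2$ triples with $j_1-j_2+j_3=k$, and all of them satisfy $T|k^2-j_1^2+j_2^2-j_3^2|\le\frac12$. There is thus no cancellation, and
$$|v^n_k(\tfrac14+T)|\gtrsim\delta^3\qquad\text{for }|k|\le n/2 .$$
If $s<-\frac12$, we fix $\delta$ small and use $k=0$. If $s=-\frac12$, we take $\delta=(\log n)^{-1/8}$. The data still tend to zero, while $\|v^n(\frac14+T)\|_{H^{-1/2}}\gtrsim\delta^3\sqrt{\log n}\to\infty$. \qed

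\begin{thebibliography}{99}
\bibitem{BLTV} V. Banica, R. Luc\`a, N. Tzvetkov, L. Vega, \emph{Blow-up for the 1D cubic NLS}, arXiv:2304.11050.
\bibitem{BLTV2} V. Banica, R. Luc\`a, N. Tzvetkov, L. Vega, \emph{On low regularity well-posedness of the binormal flow}, arXiv:2505.23284.
\bibitem{BV} V. Banica, L. Vega, \emph{Evolution of polygonal lines by the binormal flow}, Ann. PDE 6 (2020).
\bibitem{Be} C. Bennewitz, \emph{A proof of the local Borg--Marchenko theorem}, Comm. Math. Phys. 218 (2001).
\bibitem{Bo} J. Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations, I}, Geom. Funct. Anal. 3 (1993).
\bibitem{BrV} M. Bravin, L. Vega, \emph{On the one dimensional cubic NLS in a critical space}, arXiv:2107.01934.
\bibitem{CCT} M. Christ, J. Colliander, T. Tao, \emph{Instability of the periodic nonlinear Schr\"odinger equation}, arXiv:math/0311227.
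\bibitem{G} A. Gr\"unrock, \emph{Bi- and trilinear Schr\"odinger estimates in one space dimension with applications to cubic NLS and DNLS}, Int. Math. Res. Not. (2005).
\bibitem{GO} Z. Guo, T. Oh, \emph{Non-existence of solutions for the periodic cubic NLS below $L^2$}, arXiv:1510.06208.
\bibitem{HKV} B. Harrop-Griffiths, R. Killip, M. Vi\c san, \emph{Sharp well-posedness for the cubic NLS and mKdV in $H^s(\R)$}, Forum Math. Pi 12 (2024).
\bibitem{KLTZ} T. Kappeler, P. Lohrmann, P. Topalov, N. T. Zung, \emph{Birkhoff coordinates for the focusing NLS equation}, Comm. Math. Phys. 285 (2009).
\bibitem{KVZ} R. Killip, M. Vi\c san, X. Zhang, \emph{Low regularity conservation laws for integrable PDE}, Geom. Funct. Anal. 28 (2018).
\bibitem{Ki} N. Kishimoto, \emph{A remark on norm inflation for nonlinear Schr\"odinger equations}, Commun. Pure Appl. Anal. 18 (2019).
\bibitem{KT} H. Koch, D. Tataru, \emph{Conserved energies for the cubic nonlinear Schr\"odinger equation in one dimension}, Duke Math. J. 167 (2018).
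\bibitem{KWXZ} S. Kotani, Y. Wang, J. Xu, S. Zhang, \emph{Global flows for the cubic nonlinear Schr\"odinger equation without decay assumptions}, arXiv:2609.23324.
\bibitem{Mo} L. Molinet, \emph{On ill-posedness for the one-dimensional periodic cubic Schr\"odinger equation}, arXiv:0806.4538.
\bibitem{OW} T. Oh, Y. Wang, \emph{On the ill-posedness of the cubic nonlinear Schr\"odinger equation on the circle}, arXiv:1508.00827.
\bibitem{ZS} V. E. Zakharov, A. B. Shabat, \emph{Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media}, Soviet Phys. JETP 34 (1972).
\end{thebibliography}
\end{document}
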